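# The Finite-Alphabet Cosh Model at Every Coupling: Sharp Reflection-Positivity Threshold and Volume-Uniform Mass Gap

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the lattice field with bond action $\beta(\cosh\Delta\phi-1)$ and values in $v\{-N,\dots,N\}$. For $\beta=1$ and coarse spacings $v$, Washburn and Simons proved reflection positivity and positivity of the transfer matrix in finite boxes. They left the spectrum in the thermodynamic limit open. We prove two theorems. First, for every $\beta>0$ the model is link reflection positive for all $N$ exactly when $v\ge v_c(\beta)$, the largest root of $\sum_k(-1)^ke^{-\beta\cosh kv}=0$. Second, throughout this closed region, in every dimension and for every $N$, the transfer matrix has a spectral gap with an explicit lower bound independent of the periodic box. The Gibbs state is unique, and lattice Osterwalder–Schrader reconstruction gives a unique vacuum and a mass gap. The second theorem holds for a class of bond weights strictly larger than the one for which Mihailescu and Peled proved uniqueness at all temperatures in dimension at least three. The gap bound depends on $N$, and no continuum limit is constructed.

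## I. Introduction

This paper concerns the nearest-neighbor action
$$V(\Delta\phi)=\beta(\cosh\Delta\phi-1),\qquad \phi\in v\{-N,\dots,N\}.$$
With $\phi=vh$, a bond across which the integer height $h$ changes by $k$ has weight
$$c_k=\exp[-\beta(\cosh kv-1)].\tag{1}$$

Washburn and Simons [1] studied $\beta=1$ on finite boxes of $\mathbb Z^3\times\mathbb Z/8\mathbb Z$. They showed that the continuous kernel is not positive definite. Using diagonal dominance, they proved that the finite-alphabet model is reflection positive for all $N$ at spacings such as $1.2$, $1.5$ and $2.5$. They observed a threshold near $1.0604$ numerically, and they listed spectral gaps in the thermodynamic limit as an open problem.

Our contribution has two parts. Theorem III.2 determines the reflection-positive region at every coupling. Its boundary satisfies $v_c(\beta)\sim\pi/\beta$ for large $\beta$, whereas diagonal dominance requires a spacing of order at least $\beta^{-1/2}$. Theorem IV.4 and Corollary IV.5 then strengthen positivity of the transfer matrix to a volume-uniform gap on the whole region. This is not a low-temperature statement: on the boundary, the energy of a unit step tends to zero as $\beta\to\infty$.

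### A. Related work

A later version of [1] is listed under a title announcing a sharp discretization threshold. We know that version only by its title. We therefore claim no priority for the threshold at $\beta=1$ or for the elementary Proposition II.1.

The closest work on the thermodynamic limit is by Mihailescu and Peled [2]. For even convex potentials and heights in $\{-N,\dots,N\}$, they prove uniqueness and exponential decay on $\mathbb Z^2$, and on $\mathbb Z^d$ at high and low temperature. Their all-temperature theorem for $d\ge3$ has two further hypotheses: the second difference of the potential is nonincreasing ("super-Gaussian"), and the weight is a mixture of Gaussians. The weight (1) violates both. For $d=4$ and $\beta=1$, their low-temperature theorem requires $\cosh v-1>\log32$, which excludes the spacings $1.2$ and $1.5$.

We follow their overall strategy. It consists of domination by a massive field, an argument they attribute to D'Alimonte and Lammers, followed by a boundary-cost estimate and a sharpness argument. We weaken both hypotheses.

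- Lammers and Ott [3] proved the FKG property of $|h|$ for super-Gaussian potentials through an Ising representation. We prove it under a weaker four-term inequality, which (1) satisfies whenever it is positive definite.
- Positive definiteness replaces the Gaussian mixture. The estimate used is a version of the classical bound on shifted Gaussian sums [4]. Related variance bounds appear in [5].

The sharpness step adapts the proof by Duminil-Copin, Raoufi and Tassion [6] of the OSSS inequality [7]. Extensions of that inequality to site–bond measures are given in [8, 9]. We apply it directly on tori, which gives an explicit rate and the finite-box spectral gap.

The threshold proof uses Pólya's theorem on the zeros of $K_{i\xi}$ [10] and standard Bessel identities [11].

### B. Notation and conventions

- A *torus* is $\Lambda=\prod_{i=1}^d\mathbb Z/L_i\mathbb Z$ with $d\ge2$ and all $L_i\ge3$. The last coordinate is time, and $\operatorname{dist}$ is graph distance.
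- A *bond weight* is an even function $c:\mathbb Z\to(0,1]$ with $c_0=1$.
- We call $c$ *positive definite* if all its Toeplitz matrices are positive semidefinite. For (1), this means that $f(\theta)=\sum_kc_ke^{ik\theta}$ is nonnegative.
- For (1) we put $\tau=\beta(\cosh v-1)$, so that $c_1=e^{-\tau}$ and $c_2=e^{-4\tau-2\tau^2/\beta}$.
- "Increasing" is meant in the weak sense unless stated otherwise.
- Decimal constants are rounded values of elementary expressions or of the first Airy zero. No step relies on machine computation.

### C. Roadmap

Section II defines the model and the class of weights. Section III determines the threshold, and Section IV proves the gap. Section V discusses scope and open problems, and Section VI concludes. The Bessel estimates are in Appendices A and B.

## II. Structural Inputs: Measures and Bond Weights

### A. The finite-volume measure and the transfer matrix

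For a bond weight $c$, put
$$W_\Lambda(h)=\prod_{xy}c_{h_x-h_y},\qquad \mu_\Lambda(h)=Z_\Lambda^{-1}W_\Lambda(h),\qquad h\in\{-N,\dots,N\}^\Lambda,$$
where the product runs over bonds. If $B$ is the spatial torus, the transfer matrix is
$$\mathcal T_B(h,h')=W_B(h)^{1/2}\prod_{x\in B}c_{h_x-h'_x}\;W_B(h')^{1/2}.$$
This is the symmetric kernel $\mathcal T^\Phi$ of [1], and $Z_\Lambda=\operatorname{Tr}\mathcal T_B^{L_d}$.

For even $L_d$, let $\vartheta$ be the reflection $x_d\mapsto-1-x_d$ and let $\Lambda^+=\{0\le x_d<L_d/2\}$. *Link reflection positivity* means that $\mu_\Lambda(\overline{F\circ\vartheta}\,F)\ge0$ for all $F$ depending only on $\Lambda^+$.

**Proposition II.1 (Toeplitz criterion).** *The measure $\mu_\Lambda$ is link reflection positive if and only if $(c_{j-k})_{|j|,|k|\le N}$ is positive semidefinite.*

*Proof.* Sufficiency is the Gram factorization of the crossing bonds [1, 12]. For necessity, fix $x$ with $x_d=0$ and take $F=u(h_x)\mathbf 1[h=0\text{ on }\Lambda^+\setminus\{x\}]$. The reflection form is then
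$$Z_\Lambda^{-1}\sum_{j,k}\overline{u(j)}\,u(k)\,(c_jc_k)^{2d-1}c_{j-k},$$
and $u$ is arbitrary. ∎

### B. Admissible weights

**Definition II.2 (Admissibility).** A bond weight is *admissible* if:

- **(W1)** $c_k^2\ge c_{k-1}c_{k+1}$ for all $k$;
- **(W2)** $c$ is positive definite;
- **(W3)** whenever $0\le j<n$ and $n-j$ is odd,
$$c_j+c_{n+1}\ge\frac{c_{j-1}c_{j+1}}{c_j}+\frac{c_n^2}{c_{n-1}}.$$

By (W1), both $c_k$ and $c_{k+1}/c_k$ are nonincreasing for $k\ge0$. With $\ell_k=1-c_{k-1}c_{k+1}/c_k^2$, condition (W3) reads
$$c_j\ell_j\ge\frac{c_n^2}{c_{n-1}}\,\ell_n.\tag{2}$$
Given (W1), it therefore holds whenever $c_k\ell_k$ is nonincreasing for $k\ge0$. The super-Gaussian condition asks that $\ell_k$ itself be nonincreasing. Mixtures of Gaussians are positive definite, so all weights in the all-temperature theorem of [2] for $d\ge3$ are admissible.

**Lemma II.3 (The four-term inequality for the cosh weight).** *The weight (1) satisfies (W1). It satisfies (W3) if $\beta\ge1$ or $c_1^2\le1/2$.*

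*Proof.* With $y=\cosh kv$ we have $\ell_k=1-e^{-2\tau y}>0$, which gives (W1). If $\beta\ge1$, then
$$c_k\ell_k=e^\beta\cdot ye^{-\beta y}\cdot\frac{1-e^{-2\tau y}}y$$
is nonincreasing in $y\ge1$. If $c_1^2\le1/2$, then $\ell_j\ge\ell_0=1-c_1^2\ge c_1^2$, while the right side of (2) is at most $c_{n-1}(c_n/c_{n-1})^2\le c_jc_1^2$. ∎

### C. External theorems

We use three standard facts [13–15].

- **(E1) Griffiths inequalities.** Consider a finite Ising model with couplings in $[0,\infty]$. If $X,Y$ are polynomials in the spins with nonnegative coefficients, then $\langle X\rangle\ge0$ and $\langle XY\rangle\ge\langle X\rangle\langle Y\rangle$. In particular, $\langle X\rangle$ increases with the couplings.
- **(E2) FKG–Holley.** A strictly positive log-supermodular measure on a finite product of chains is positively associated. Its conditional laws are stochastically increasing in the conditioned values. Log-supermodularity need only be checked for unit increments in two distinct coordinates.
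- **(E3) Random-cluster monotonicity.** The random-cluster measure with cluster weight $2$ is stochastically increasing in its bond parameters and in the values of conditioned bonds.

## III. The Spacing Threshold at Every Coupling

Let $\xi_1=\xi_1(\beta)$ be the first positive zero of
$$\xi\mapsto K_{i\xi}(\beta)=\int_0^\infty e^{-\beta\cosh u}\cos(\xi u)\,du.$$
Poisson summation gives
$$f(\theta)=\frac{2e^\beta}v\sum_{n\in\mathbb Z}K_{i(\theta+2\pi n)/v}(\beta).\tag{3}$$
For $\beta\ge1/2$, two terms of this sum dominate near the threshold. Appendix B uses this to prove the following.

**Proposition III.1 (Couplings $\beta\ge1/2$).** *For $\beta\ge1/2$, the function $v\mapsto f(\pi)$ has a largest zero $v_c$, and $c$ is positive definite exactly when $v\ge v_c$. Moreover,*
$$\Bigl|\frac{\pi}{v_c\,\xi_1}-1\Bigr|<e^{-\pi\xi_1}.\tag{4}$$

Smaller couplings are reached by repeatedly halving $\beta$.

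**Theorem III.2 (Sharp threshold).** *For every $\beta>0$, the equation*
$$\sum_{k\in\mathbb Z}(-1)^ke^{-\beta\cosh kv}=0$$
*has a largest positive root $v_c(\beta)$. On any torus with even time period:*

1. *if $v\ge v_c(\beta)$, the model is link reflection positive for every $N$;*
2. *if $v<v_c(\beta)$, link reflection positivity fails for all sufficiently large $N$.*

*For $\beta\le1$ we have $0.6<\beta(\cosh v_c-1)<\log2$. As $\beta\to\infty$ we have $v_c\sim\pi/\beta$.*

*Proof.* By Proposition II.1, statements 1 and 2 say that $c$ is positive definite exactly when $v\ge v_c$. Proposition III.1 gives this for $\beta\ge1/2$. The asymptotics follow from (4) and Lemma A.1(iv).

Now let $\beta\le1$. The alternating series for $f(\pi)$ gives
$$1-2c_1<f(\pi)<1-2c_1+2c_2.\tag{5}$$

*Step 1: positive definiteness forces $\tau>0.6$.* At $\tau=0.6$,
$$f(\pi)<1-2e^{-0.6}+2e^{-3.12}<0.$$
For $1/2\le\beta\le1$, the claim therefore follows from Proposition III.1.

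Let $\beta<1/2$, and assume the claim at $2\beta$. If $(c_k)$ is positive definite, so is $(c_k^2)$, which is the weight at $(2\beta,v)$. Hence $\tau>0.3$. By (5),
$$e^\tau f(\pi)<e^\tau+2e^{-3\tau-4\tau^2}-2.$$
The right side is convex for $\tau\ge0$ and is below $-0.08$ at both $\tau=0.3$ and $\tau=0.6$. Thus $\tau>0.6$. Induction over dyadic ranges of $\beta$ proves the claim.

*Step 2: the range $\tau\ge0.6$.* Put $r=c_2/c_1=e^{-3\tau-2\tau^2/\beta}<0.1$. Then $c_k\le c_1r^{k-1}$, so $\sum_{k\ge2}k^2c_k<c_1$. On $(0,\pi)$ we obtain
$$-f'(\theta)\ge2\sin\theta\,\Bigl(c_1-\sum_{k\ge2}k^2c_k\Bigr)>0.$$
Hence $f\ge0$ if and only if $f(\pi)\ge0$. Next,
$$\partial_vf(\pi)=2\beta\sum_{k\ge1}(-1)^{k+1}k\sinh(kv)\,c_k.$$
The ratio of the moduli of consecutive terms is at most
$$4r\cosh v=4e^{-3\tau}(1+\tau/\beta)e^{-2\tau^2/\beta}\le4e^{-1.8}<1.$$
So $f(\pi)$ is strictly increasing in $v$. It is negative at $\tau=0.6$ and, by (5), positive at $\tau=\log2$. ∎

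**Corollary III.3 (Admissibility on the whole region).** *The weight (1) is admissible if and only if $v\ge v_c(\beta)$.*

*Proof.* Only (W3) remains to be checked for $v\ge v_c$. Either $\beta\ge1$, or $c_1^2<e^{-1.2}<1/2$. Lemma II.3 applies in both cases. ∎

## IV. The Transfer Matrix and the Mass Gap

Throughout this section $c$ is any admissible weight and $N\ge1$. Set
$$\varepsilon=\frac{c_{N+1}^{2d}}{2N+3},\qquad \kappa=\frac\varepsilon{N^2},\qquad m=\frac{\varepsilon^4}{4(2d+1)N^2}.\tag{6}$$
The argument has four steps.

1. Conditions (W1) and (W3) give a monotone percolation representation.
2. Condition (W2) bounds the mean cluster size, even when nonzero heights receive a small reward.
3. Removing the reward makes connection probabilities decay exponentially.
4. The FKG inequality transfers this decay to all observables, and hence to the spectrum.

### A. Amplitudes, signs, and bonds

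Let $w$ be an even site weight that is positive exactly on $\{-N',\dots,N'\}$. Consider the measure proportional to $W_\Lambda(h)\prod_xw(h_x)$. Write $h_x=\sigma_xa_x$ with $a_x=|h_x|$, choosing $\sigma_x$ uniformly when $a_x=0$.

For a bond $e=xy$ with amplitudes $a,a'$ and $\sigma_e=\sigma_x\sigma_y$, the weight is
$$B_{a,a'}(\sigma_e)=c_{a+a'}+(c_{a-a'}-c_{a+a'})\mathbf 1[\sigma_e=1].\tag{7}$$
Given the amplitudes, the signs form an Ising model with couplings
$$J(a,a')=\tfrac12\log\frac{c_{a-a'}}{c_{a+a'}}.$$
The coupling vanishes when $aa'=0$. By (W1), it is increasing in each argument.

Expand (7), and call $e$ open ($\omega_e=1$) when the second term is chosen. Let $\mathbb P$ be the law of $X=(a,\omega)$. Given $a$, the bonds have the random-cluster law with parameters $1-e^{-2J}$. Given $X$, the clusters carry independent uniform signs. Hence
$$\mathbb E[h_xh_y]=\mathbb E\bigl[a_xa_y\mathbf 1[x\leftrightarrow y]\bigr].\tag{8}$$

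Call a set $I$ of sites and bonds *complete* if it contains both endpoints of each of its bonds.

**Lemma IV.1 (Monotonicity).** *Let $I$ be complete, and let $\zeta\le\zeta'$ be values of $X_I$ with positive probability. Then $\mathbb P(\cdot\mid X_I=\zeta')$ stochastically dominates $\mathbb P(\cdot\mid X_I=\zeta)$.*

*Proof.* For all amplitudes $a$ and all states $\eta$ of the bonds in $I$, define
$$Z(a,\eta)=\sum_\sigma\ \prod_{e\in I:\,\eta_e=1}\mathbf 1[\sigma_e=1]\prod_{e=xy\notin I}B_{a_x,a_y}(\sigma_e)>0.$$
Because $I$ is complete, the conditional law of the remaining amplitudes is proportional to $Z$ times single-site factors. We show that $Z$ is log-supermodular in $(a,\eta)$.

Raising one coordinate by one multiplies the summand by a polynomial in $\sigma$ with nonnegative coefficients. Let $Y,Y'$ be these polynomials for two distinct coordinates, and let $\langle\cdot\rangle$ be the Ising expectation before either is raised. Unless the two coordinates are the endpoints of a bond outside $I$, raising both multiplies the summand by $YY'$. Then (E1) gives the required inequality.

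In the remaining case, let $e$ be that bond and $a,a'$ its amplitudes. Raising both multiplies the summand by $YY'R(\sigma_e)$, where
$$R=\frac{B_{a+1,a'+1}}{B^*},\qquad B^*=\frac{B_{a+1,a'}B_{a,a'+1}}{B_{a,a'}}.$$
With $j=|a-a'|$ and $n=a+a'+1$,
$$R(1)=\frac{c_j^2}{c_{j-1}c_{j+1}}\ge1\ge\frac{c_{n-1}c_{n+1}}{c_n^2}=R(-1).$$
The measure $\langle\cdot\rangle_*$ obtained by reweighting with $YY'$ is ferromagnetic, and its weight on $e$ is $B^*$. By (E1), deleting all its other couplings can only lower the mean of $\sigma_e$, and hence the mean of $R$. Therefore
$$\langle R\rangle_*\ge\frac{B_{a+1,a'+1}(1)+B_{a+1,a'+1}(-1)}{B^*(1)+B^*(-1)}=\frac{c_j+c_{n+1}}{c_{j-1}c_{j+1}/c_j+c_n^2/c_{n-1}}\ge1,$$
by (W3). It follows that $\langle YY'R\rangle\ge\langle YY'\rangle\ge\langle Y\rangle\langle Y'\rangle$.

By (E2), the amplitudes under the two conditionings can be coupled in increasing order. By (E3), so can the remaining bonds. ∎

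### B. A Gaussian bound

Let $\mathbb P_s$ correspond to the site weight
$$w_s(k)=e^{s\mathbf 1[k\ne0]}\,\mathbf 1[|k|\le N],\qquad 0\le s\le\varepsilon/2.$$
Under $\mathbb P_0$ the heights have law $\mu_\Lambda$. Conditioning on all other heights gives
$$\mathbb P_s(a_y=0)\ge\frac{c_N^{2d}}{1+2Ne^s}\ge\varepsilon.\tag{9}$$

**Lemma IV.2 (Gaussian bound).** *For $0\le s\le\varepsilon/2$ and $u\ge0$,*
$$\mathbb E_s\exp\Bigl(u\sum_xh_x\Bigr)\le\exp\frac{u^2|\Lambda|}{2\kappa}.\tag{10}$$
*The open cluster $C_x$ of any site satisfies $\mathbb E_s|C_x|\le2/\kappa$.*

*Proof.* Let $g(k)=e^{-\kappa k^2/2}$. Let $\nu$ be the measure with site weight $g$ truncated at some $N'>N$.

*Domination.* Fix $y$, and let $\zeta$ denote the amplitudes at the other sites. We have $g(N+1)\ge e^{-2\varepsilon}>1/2$. By Lemma IV.1,
$$\nu(a_y>N\mid\zeta)\ge\nu(a_y>N\mid\zeta\equiv0)\ge\frac{2g(N+1)c_{N+1}^{2d}}{2N+3}\ge\varepsilon.$$
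Also $1\le w_s/g\le e^\varepsilon$ on $\{0,\dots,N\}$. So, for $\zeta\le N$ and $k\le N$,
$$\mathbb P_s(a_y=k\mid\zeta)\ge\frac{\nu(a_y=k\mid\zeta)}{e^\varepsilon(1-\varepsilon)}\ge\nu(a_y=k\mid\zeta).$$
Together with Lemma IV.1, this shows that $\nu(a_y\in\cdot\mid\zeta')$ dominates $\mathbb P_s(a_y\in\cdot\mid\zeta)$ whenever $\zeta\le\zeta'$. Run the two heat-bath chains for the amplitudes from zero, using common sites and uniform variables. They stay ordered, so the amplitude law of $\nu$ dominates that of $\mathbb P_s$.

The conditional expectation of $\exp(u\sum h_x)$ given $a$ is the Ising expectation of
$$\prod_x(\cosh ua_x+\sigma_x\sinh ua_x).$$
It does not depend on the site weight, and by (E1) it is increasing in $a$. Letting $N'\to\infty$ and completing the square, we bound the left side of (10) by
$$e^{u^2|\Lambda|/2\kappa}\,\frac{\Gamma(u\mathbf 1/\kappa)}{\Gamma(0)},\qquad \Gamma(q)=\sum_{h\in\mathbb Z^\Lambda}W_\Lambda(h)e^{-\kappa|h-q|^2/2}.$$

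*Positive definiteness.* By (W2), $W_\Lambda$ is a product of positive definite functions on $\mathbb Z^\Lambda$. Thus $W_\Lambda(h)=\int e^{i\theta\cdot h}\,d\rho(\theta)$ for a probability measure $\rho$. Poisson summation gives
$$\Gamma(q)=\Bigl(\frac{2\pi}\kappa\Bigr)^{|\Lambda|/2}\int\sum_{n\in\mathbb Z^\Lambda}e^{-|\theta+2\pi n|^2/2\kappa}\,e^{i(\theta+2\pi n)\cdot q}\,d\rho(\theta)\le\Gamma(0).$$
This proves (10).

Expanding (10) at $u=0$ and using translation invariance gives $\sum_y\mathbb E_s[h_xh_y]\le1/\kappa$. Distinct connected sites have nonzero amplitudes. So (8) gives $\mathbb E_s|C_x|\le1+1/\kappa\le2/\kappa$. ∎

### C. An exploration inequality

An *exploration* reveals sites one at a time. Revealing $y$ discloses $a_y$ and the bonds from $y$ to previously revealed sites. The next site and the decision to stop are functions of the disclosed data.

**Lemma IV.3 (OSSS inequality with site influences).** *Let $F(X)\in\{0,1\}$ be increasing. Suppose an exploration determines $F$ and reveals $y$ with probability $\delta_y$. Then*
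$$\operatorname{Var}F\le\sum_y\delta_y\,\iota_y,\qquad \iota_y:=\mathbb EF-\mathbb E[F\mid a_y=0]\ge0.$$

*Proof.* Nonnegativity of $\iota_y$ is Lemma IV.1 with $I=\{y\}$. For the inequality we use the interpolation of [6].

*Sampling.* Put $n=|\Lambda|$. Given an ordering $y_1,\dots,y_n$ of the sites and labels in $[0,1)^{2d+1}$, build a configuration as follows. At step $t$, sample $a_{y_t}$ and then, in a fixed order, the bonds from $y_t$ to earlier sites. Each variable uses one coordinate of the $t$th label. It takes the least value at which its conditional distribution function exceeds that coordinate.

The set of sampled variables is always complete. By Lemma IV.1, the output is therefore increasing in the labels. The zero label produces $a_{y_t}=0$ and closed bonds.

*Interpolation.* Let $U,V$ be independent sequences of independent uniform labels. Run the exploration with labels $U$, stopping after $t_*$ steps, and list the remaining sites in a fixed order. Both $y_t$ and the event $\{t\le t_*\}$ are determined by $U_{<t}$.

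Using this ordering, let $X^j$ be the output whose $t$th label is $U_t$ for $j<t\le t_*$ and $V_t$ otherwise. The label at step $t$ is uniform and independent of $(U_{<t},V_{<t})$. Backward induction on $t$ gives:

(∗) Given $(U_{\le t},V_{\le t})$, the output has law $\mathbb P$ conditioned on the variables sampled in its first $t$ steps.

The value $F(X^0)$ is a function of $U$. Given $U$, the configuration $X^n$ has law $\mathbb P$. Thus $F(X^0)$ and $F(X^n)$ are independent copies of $F$, and
$$\operatorname{Var}F=\mathbb E\bigl(F(X^0)-F(X^n)\bigr)_+.$$

The labels of $X^{t-1}$ and $X^t$ differ only at step $t$, and only if $t\le t_*$. Let $\underline X^t$ be the output with that label replaced by zero. It lies below both configurations, so
$$\operatorname{Var}F\le\sum_t\mathbb E\Bigl[\mathbf 1[t\le t_*]\bigl(F(X^{t-1})-F(\underline X^t)\bigr)\Bigr].\tag{11}$$

*One step.* Condition on $U_{<t}$. This fixes $y=y_t$ and the set $I$ of variables sampled before step $t$. Both configurations in (11) sample $I$ with the labels $V_{<t}$, so their common restriction has the law of $X_I$. By (∗), applied also after the zero label, the two conditional means are
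$$\mathbb EF\quad\text{and}\quad\mathbb E\psi(X_I),\qquad \psi(\zeta)=\mathbb E[F\mid X_I=\zeta,\ a_y=0].$$
By Lemma IV.1, $\psi$ is increasing and $\mathbb P$ dominates $\mathbb P(\cdot\mid a_y=0)$. Hence
$$\mathbb E\psi(X_I)\ge\mathbb E[\psi(X_I)\mid a_y=0]=\mathbb E[F\mid a_y=0].$$
Substitution in (11) proves the lemma. ∎

### D. Spectral gap and thermodynamic limit

**Theorem IV.4 (Volume-uniform mass gap).** *Let $c$ be admissible, $d\ge2$ and $N\ge1$. Let $m>0$ be given by (6).*

*(a) On every torus, $0\le\mu_\Lambda(h_xh_y)\le N^2e^{-m\operatorname{dist}(x,y)}$. For real $F,G$ depending on sets of sites $S,S'$,*
$$|\operatorname{Cov}(F,G)|\le4N^2|S||S'|\,\|F\|_\infty\|G\|_\infty\,e^{-m\operatorname{dist}(S,S')}.\tag{12}$$

*(b) For every spatial torus $B$, the eigenvalues $\lambda_0\ge\lambda_1\ge\cdots$ of $\mathcal T_B$ are nonnegative and satisfy $\lambda_1\le e^{-m}\lambda_0$.*

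*(c) If one or more factors of the torus are replaced by $\mathbb Z$, the model has exactly one Gibbs state. This state is the limit of the torus measures and satisfies (12).*

*(d) On $\mathbb Z^d$, the Osterwalder–Schrader transfer operator $T$ of this state has $1$ as a simple eigenvalue. The rest of its spectrum lies in $[0,e^{-m}]$.*

*Proof.* (a) Fix a site $o$ and $r\ge1$. Let $\Sigma_k$ be the sphere of radius $k$ about $o$. Put $F_r=\mathbf 1[o\leftrightarrow\Sigma_r]$ and $\pi_r(s)=\mathbb E_sF_r$. By (9), $1-\pi_r\ge\varepsilon$, and
$$\pi_r'(s)=\sum_y\operatorname{Cov}_s(F_r,\mathbf 1[a_y>0])=\sum_y\mathbb P_s(a_y=0)\,\iota_y\ge\varepsilon\sum_y\iota_y.$$

For $1\le k\le r$, explore as follows. Reveal $\Sigma_k$, and then keep revealing neighbors of sites known to be connected to $\Sigma_k$. This finds all clusters meeting $\Sigma_k$, so it determines $F_r$.

A site $y$ is revealed only if the cluster of $y$ or of a neighbor meets $\Sigma_k$. A cluster $C$ meets at most $|C|$ spheres. By Lemma IV.2, the revealment probabilities satisfy
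$$\sum_{k=1}^r\delta_y^{(k)}\le\frac{2(2d+1)}\kappa.$$
Summing Lemma IV.3 over $k$ gives
$$r\varepsilon\,\pi_r\le r\,\pi_r(1-\pi_r)\le\frac{2(2d+1)}{\kappa\varepsilon}\,\pi_r'.$$
Integration over $0\le s\le\varepsilon/2$ yields $\pi_r(0)\le e^{-mr}$. The two-point bound follows from (8).

By (W1) and (E2), the heights themselves are positively associated. Following [16], put $\widetilde F=2\|F\|_\infty\sum_{x\in S}h_x$, and define $\widetilde G$ likewise. The functions $\widetilde F\pm F$ and $\widetilde G\pm G$ are increasing. Therefore $|\operatorname{Cov}(F,G)|\le\operatorname{Cov}(\widetilde F,\widetilde G)$, which gives (12).

(b) The matrix $\mathcal T_B$ is congruent to a tensor power of a positive semidefinite Toeplitz matrix, so its eigenvalues are nonnegative. Its entries are positive, so $\lambda_0$ is simple. As $L_d\to\infty$, the slices converge to a stationary reversible Markov chain whose transition matrix is similar to $\mathcal T_B/\lambda_0$.

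Take a real eigenfunction of this chain with eigenvalue $\lambda_1/\lambda_0$, mean zero and variance one. Applying (12) at times $0$ and $n$ gives $(\lambda_1/\lambda_0)^n\le Ce^{-mn}$, with $C$ independent of $n$. Take $n$th roots and let $n\to\infty$.

(c) By (W1) and (E2), there are translation-invariant maximal and minimal Gibbs states $\mu^\pm$. Replace each infinite factor by $\mathbb Z/L\mathbb Z$. Let $D$ be the union of the coordinate hyperplanes $\{x_i=0\}$ for those factors, so that $|D|=o(|\Lambda|)$.

The event that $h=N$ on $D$ has probability at least $e^{-C|D|}$, with $C$ independent of $L$. Conditioning on it imposes the maximal boundary condition, so every site has conditional mean at least $\mu^+(h_0)$. Jensen's inequality and (10) give
$$-C|D|+u\,\mu^+(h_0)|\Lambda|\le\frac{u^2|\Lambda|}{2\kappa}.$$
Let $L\to\infty$ and then $u\downarrow0$. We obtain $\mu^+(h_0)\le0$, and by symmetry $\mu^-(h_0)\ge0$. Since $\mu^+$ dominates $\mu^-$, the two states coincide. Every limit of torus measures is a Gibbs state, and the remaining assertions follow.

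(d) Let $\mu$ be the Gibbs state. It inherits link and site reflection positivity from even tori. The reconstructed Hilbert space is obtained from local functions on $\{x_d\ge0\}$ with the form $\langle F,G\rangle=\mu(\overline{F\circ\vartheta}\,G)$, by removing null vectors and completing.

The unit time shift induces a self-adjoint contraction $T$ with $T1=1$ [17]. Site reflection positivity gives $T\ge0$. For local $F$ of mean zero, (12) gives $\langle F,T^nF\rangle\le C_Fe^{-mn}$. The spectral measure of $F$ is therefore supported in $[0,e^{-m}]$. Such vectors are dense in the orthogonal complement of $1$. ∎

**Corollary IV.5 (Mass gap of the cosh model).** *For every $\beta>0$, $v\ge v_c(\beta)$, $N\ge1$ and $d\ge2$, all conclusions of Theorem IV.4 hold for the weight (1), with*
$$m=\frac{\exp[-8d\beta(\cosh((N+1)v)-1)]}{4(2d+1)N^2(2N+3)^4}.$$
*In particular, the Gibbs states on $\mathbb Z^3\times\mathbb Z/8\mathbb Z$ and on $\mathbb Z^4$ are unique. On $\mathbb Z^4$, the Hamiltonian $-\log T$ on $(\ker T)^\perp$ has a unique ground state and a gap of at least $m$.*

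*Proof.* Combine Corollary III.3 with Theorem IV.4. ∎

## V. Discussion and Open Problems

### A. Results established

1. Link reflection positivity for all alphabet sizes is decided by one scalar equation at every coupling (Theorem III.2). For $\beta\ge1/2$, the threshold agrees with $\pi/\xi_1(\beta)$ up to the exponentially small error (4).
2. On the whole region, including its boundary and every spacing certified in [1], the transfer matrix has a gap uniform in the periodic box (Corollary IV.5). For periodic boxes and each fixed alphabet, this settles the thermodynamic-limit gap question of [1].
3. Theorem IV.4 extends the all-temperature theorem of [2], at zero mass parameter, to all admissible weights. Its decay statement needs no strict convexity and has an explicit rate.

### B. Open problems

1. Our bound on the gap tends to zero as $N\to\infty$. Is the infinite-volume gap uniform in $N$ when $d\ge3$?
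2. The cluster-size bound uses translation invariance. We do not prove the uniform finite-box gap for free spatial boundary conditions.
3. Below $v_c(\beta)$, small alphabets may still be reflection positive. Neither their thresholds nor their gaps are determined here.
4. Can (W3) be removed from Theorem IV.4?

## VI. Conclusion

For each coupling, the finite-alphabet cosh model is link reflection positive for all $N$ on exactly one closed half-line of spacings. On that half-line, positive definiteness also bounds the susceptibility, and the four-term inequality makes the amplitude field monotone. Together these give a unique infinite-volume state and a lattice Hamiltonian with a mass gap.

## Appendix A: Modulus and Phase of the Bessel Function

**Lemma A.1 (Modulus–phase estimates).** *Fix $\beta>0$. For $\xi>0$ one can write $K_{i\xi}(\beta)=\mathcal A(\xi)\sin\Theta(\xi)$, with smooth positive functions $\mathcal A,\Theta$, so that the following hold.*

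*(i) The ratio $\Theta(\xi)/\xi$ is increasing. The positive zeros $\xi_j$ satisfy $\Theta(\xi_j)=j\pi$, and*
$$K_{i\xi}(\beta)=K_0(\beta)\prod_{j\ge1}(1-\xi^2/\xi_j^2)\qquad(\xi\in\mathbb C).$$

*(ii) $\dfrac\pi2+\dfrac1{2\xi}\le-\dfrac{\mathcal A'}{\mathcal A}\le\pi\coth\pi\xi$.*

*(iii) For $-1\le s\le1$, we have $|K_{i\xi+s}(\beta)|\le\mathcal A(\xi)\sqrt{1+\xi^2/\beta^2}$.*

*(iv) If $\beta\ge1/2$, then $\xi_1>6/\pi$. As $\beta\to\infty$, $\xi_1=\beta+O(\beta^{1/3})$.*

*Proof.* The connection and product formulas [11, §§10.27, 10.31] give
$$K_{i\xi}(r)=-\frac{\pi\operatorname{Im}I_{i\xi}(r)}{\sinh\pi\xi},\qquad |I_{i\xi}(r)|^2=\frac{\sinh\pi\xi}{\pi\xi}M(\xi,r),$$
where
$$M(\xi,r)=\sum_{n\ge0}\binom{2n}n\frac{(r/2)^{2n}}{\prod_{j=1}^n(j^2+\xi^2)}.$$
Write $I_{i\xi}=|I_{i\xi}|e^{-i\Theta}$, with $\Theta\to0$ as $r\to\infty$. The Wronskian of $I_\nu$ and $I_{-\nu}$ is $-2\sin(\pi\nu)/(\pi r)$, so $r\,\partial_r\Theta=-\xi/M$. Thus
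$$\mathcal A^2=\frac{\pi M(\xi,\beta)}{\xi\sinh\pi\xi},\qquad \Theta=\xi\int_\beta^\infty\frac{dr}{rM(\xi,r)}.$$

(i) The function $M$ decreases in $\xi$, so $\Theta/\xi$ increases. Hence $\Theta$ runs from $0$ to $\infty$ with $\Theta'>0$, and the real zeros are simple. There are no other zeros [10]. As an entire function of $\xi^2$, $K_{i\xi}(\beta)$ has order $1/2$. Hadamard's theorem gives the product.

(ii) Termwise differentiation gives
$$0\le-\partial_\xi\log M\le\sum_{j\ge1}\frac{2\xi}{j^2+\xi^2}=\pi\coth\pi\xi-\frac1\xi.$$
Insert this in the formula for $\mathcal A$.

(iii) Put $y(r)=K_{i\xi}(r)$ and $E=(ry')^2+(\xi^2-r^2)y^2$. Bessel's equation gives $E'=-2ry^2\le0$. The formulas above give $E(0+)=\pi\xi/\sinh\pi\xi\le\xi^2\mathcal A^2$. From $K_{\nu+1}=-K_\nu'+\nu K_\nu/r$ we get
$$|K_{i\xi+1}(\beta)|^2=E(\beta)/\beta^2+y(\beta)^2\le\mathcal A^2(1+\xi^2/\beta^2).$$
By the product in (i), $|K_{i\xi+s}(\beta)|$ is an increasing function of $|s|$.

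(iv) The function $u\mapsto K_{i\xi_1}(\beta e^u)$ is a positive Dirichlet eigenfunction of $-\partial_u^2+\beta^2e^{2u}$ on $(0,\infty)$. So $\xi_1^2$ is the lowest eigenvalue. For $\beta\ge1/2$,
$$\beta^2e^{2u}\ge2e^{2u-\log8}\ge2-2\log8+4u.$$
The first Airy zero has modulus greater than $2.338$ [11, §9.9]. Hence
$$\xi_1^2\ge2-2\log8+2.338\cdot4^{2/3}>3.7>(6/\pi)^2.$$
Finally, a sine trial function on $[0,l]$ gives $\beta^2\le\xi_1^2\le\beta^2e^{2l}+\pi^2/l^2$. Take $l=\beta^{-2/3}$. ∎

## Appendix B: Proof of Proposition III.1

### 1. Normalization and tails

Let $\beta\ge1/2$. Put $z=\xi_1$, $b=\pi z/2>3$ and $\delta=e^{-2b}$. Then $\delta<0.0025$ and $b\delta<0.008$. Define
$$Q(x)=CK_{izx}(\beta)=A(x)\sin\Psi(x),\qquad \Psi(x)=\Theta(zx),$$
with $C>0$ chosen so that $A(1)=1/\pi$.

Since $\Psi(x)/x$ increases, the positive zeros $1=x_1<x_2<\cdots$ of $Q$ satisfy $x_j\le j$. Also $\Psi'\ge\pi$ on $[1,\infty)$, so $\gamma:=-Q'(1)\ge1$. Define $p_+$ and $\eta$ by
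$$\Psi(p_+)=\pi(1+\delta),\qquad \Psi(\eta)=3\pi/2.$$
Then $1<p_+\le1+\delta$ and $p_+<\eta\le3/2$.

Lemma A.1 gives, for $x\ge1$ and $|s|\le1/z$,
$$b\le-\frac{A'}A\le2.1\,b,\qquad A(x)\le\frac{e^{-b(x-1)}}{\pi\sqrt x},\qquad |Q(x+is)|\le A(x)\sqrt{1+4z^2x^2}.\tag{B1}$$
Let $x\ge2.8$. On the circle of radius $1/z$ about $x$, the resulting bound on $|Q|$ is largest at the leftmost point. There it is at most $\frac2\pi e^{\pi/2}z\sqrt x\,e^{-b(x-1)}$. Cauchy's estimate gives
$$|Q^{(j)}(x)|\le3.07\,j!\,z^{j+1}\sqrt x\,e^{-\pi z(x-1)/2}.$$
For $j\le2$, the right side decreases in $z\ge6/\pi$. Therefore
$$|Q'(x)|\le12\sqrt x\,e^{-3(x-1)},\qquad |Q''(x)|\le43\sqrt x\,e^{-3(x-1)}\qquad(x\ge2.8).\tag{B2}$$

### 2. Shape near the first zero

Write $Q=(1-x^2)G$. On $(0,x_2)$ the function $G$ is positive and decreasing, with $G(1)=\gamma/2$. Put
$$H=-\frac{G'}G=\sum_{j\ge2}q_j,\qquad q_j=\frac{2x}{x_j^2-x^2}.$$
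Since $x_j\le j$, we have $H\ge(\pi^2/3-2)x>1.28x$, and $H\ge3/2$ for $x\ge1$. Since $q_j'=q_j^2+q_j/x$, we have $-H/x\le G''/G\le H^2$. Moreover,
$$Q'=-G\,[2x+(1-x^2)H],\qquad Q''=G\,(4xH-2)+(1-x^2)G''.$$
On $[0.9,1]$ these formulas give $Q'\le-0.9$ and
$$Q''\ge\tfrac12\,[1.28(5x^2-1)-2]>0.9.$$

On $(1,x_2)$ the ratio $Q'/Q$ strictly decreases, so $Q$ has one critical point $x_*$ there. It is a global minimum, because $|Q(x)|<A(\eta)=-Q(\eta)$ for $x\ge x_2$. On $[1,x_*]$,
$$Q''\ge G\,(2xH-2)-HQ'\ge-\tfrac32Q'\ge0.$$
On $[1,p_+]$, the modulus–phase form and (B1) give
$$Q'=A\Psi'\cos\Psi+A'\sin\Psi\le-e^{-2.1b\delta}(\cos\pi\delta-2.1b\delta)<-0.9.$$
Thus $p_+<x_*$, and
$$Q'\le-0.9,\qquad Q''\ge0.9\qquad\text{on }[0.9,p_+].\tag{B3}$$
Convexity up to the global minimum gives the tangent bound
$$Q(x)\ge Q(p)+Q'(p)(x-p)\qquad(0.9\le p\le p_+,\ x\ge p).\tag{B4}$$

For $0\le x\le1$, comparison of zeros yields
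$$Q(x)\ge\frac\gamma2(1-x^2)\prod_{j\ge2}\frac{j^2-x^2}{j^2-1}=\gamma\,\frac{\sin\pi x}{\pi x}=\gamma(1-x)\prod_{j\ge1}\Bigl(1+\frac{x(1-x)}{j(j+1)}\Bigr).$$
Together with (B4) at $p=1$, this gives
$$Q(x)\ge\gamma(1-x)\quad(x\ge0),\qquad Q(x)\ge\gamma\,[1-x+x(1-x)^2]\quad(0\le x\le1).\tag{B5}$$

### 3. Sign of the periodization

Put $p=\pi/(vz)$. By (3), $f(\theta)$ is a positive multiple of $P_p(p\theta/\pi)$, where
$$P_p(y)=\sum_{n\in\mathbb Z}Q(y+2np).$$
It suffices to consider $0\le y\le p$. Apart from $Q(y)$ and $Q(2p-y)$, the terms form pairs whose arguments have modulus at least $2np+y$, for $n\ge1$. Since $Q(x)\ge-\pi^{-1}e^{-3(x-1)}$ for all $x\ge0$,
$$P_p(y)\ge Q(y)+Q(2p-y)-\mathcal R(p)e^{-3y},\qquad \mathcal R(p)=\frac{2e^3}{\pi(e^{6p}-1)}.\tag{B6}$$
The function $\mathcal R$ is convex and decreasing, with $\mathcal R(0.49)<0.72$ and $\mathcal R(0.98)<0.036$.

**Range 1: $p\le0.98$.** For $0.49\le p\le0.98$, (B5) and (B6) give $P_p\ge2(1-p)-\mathcal R(p)$. This concave bound is positive at both endpoints. The identity $P_{p/2}(y)=P_p(y)+P_p(y+p)$ extends strict positivity to all smaller $p$.

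**Range 2: $0.98\le p\le p_+$.** We first show that $P_p(y)>0$ for $y\le0.9$.

For $y\le1/2$ we have $P_p(y)\ge\frac12-\frac1\pi-0.036>0$. For $1/2\le y\le0.9$, (B5) and (B6) give
$$P_p(y)\ge y(1-y)^2-0.005-0.036\,e^{-3y}.$$
This exceeds $0.027-0.009$ on $[0.5,0.8]$ and $0.004-0.0033$ on $[0.8,0.9]$.

Now let $y=p-s\ge0.9$. Use (B3) for $Q(p-s)$, (B4) for $Q(p+s)$, and (B2) for the other pairs. Then
$$P_p(p-s)-P_p(p)\ge s^2\Bigl(0.45-\sum_{n\ge1}\ \sup_{x\ge1.96n+0.9}|Q''(x)|\Bigr)\ge(0.45-0.3)s^2.$$
So in this range $P_p\ge0$ if and only if $P_p(p)\ge0$. By (B2) and (B3),
$$\frac12\frac d{dp}P_p(p)=\sum_{n\ge0}(2n+1)\,Q'\bigl((2n+1)p\bigr)\le-0.9+0.2<0.$$
At $p=1-\delta$, (B1) and (B5) give
$$\tfrac12P_p(p)\ge\delta-\frac{\delta e^{3b\delta}}{\pi(1-e^{-2bp})}>0.$$

**Range 3: $p_+\le p\le\eta$.** Here $\sin\Psi(p)\le-\sin\pi\delta\le-2\delta$. By (B1),
$$\tfrac12P_p(p)\le A(p)\Bigl(-2\delta+\frac\delta{1-\delta}\Bigr)<0.$$

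**Range 4: $p\ge\eta$.** The product formula gives
$$|Q(\eta+i/z)|^2\ge A(\eta)^2\Bigl(1+\frac1{z^2(x_2-\eta)^2}\Bigr).$$
Comparison with (B1) yields $x_2-\eta\ge1/(3z^2)$, and hence $b(x_2-\eta)\ge0.8/b$. So $Q(x)\le A(x_2)\le A(\eta)e^{-0.8/b}$ for every $x\ge\eta$. It follows that
$$P_p(\eta)\le A(\eta)\Bigl(-1+e^{-0.8/b}+\frac{2\delta}{1-\delta}\Bigr)<0,$$
because $1-e^{-0.8/b}\ge0.4/b>3\delta$.

Ranges 1–3 show that $p\mapsto P_p(p)$ has a smallest zero $p_c$, and that $1-\delta<p_c<1+\delta$. The four ranges together show that $P_p\ge0$ exactly when $p\le p_c$. Setting $v_c=\pi/(zp_c)$ and recalling that $\delta=e^{-\pi\xi_1}$ proves the proposition. ∎
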